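\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\title{The Convex Hull of an Arbitrary Compact Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the biduality formula of Ranestad and Sturmfels for the boundary of a
convex hull to all compact real algebraic varieties, with arbitrary singularities.
We decide which terms of the formula occur for general complete intersections of
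hypersurfaces of degree at least four, and we find the largest degree over $\Q$ of the
boundary when the variety is defined by a polynomial of given degree.
\end{abstract}

\maketitle

\section{Formula and Degree of the Algebraic Boundary}

The convex hull of a real variety is a basic object in polynomial optimization, and
its boundary is governed by projective duality. Ranestad and Sturmfels
\cite[Theorem 1.1]{RS} showed that the hypersurfaces in this boundary are dual to
families of multitangent hyperplanes. They assumed that the variety is smooth, and that
all but finitely many hyperplanes have a finite tangency locus. They also treated isolated
singularities \cite[Theorem 3.2]{RS}, and they left open how to drop the second
hypothesis and how to handle singular loci of positive dimension. Abuaf \cite{Abu}
dropped the second hypothesis for smooth varieties. Here we prove the formula with
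neither hypothesis, we show that it is sharp in every dimension and codimension, and we
derive an optimal degree bound.

Let $n\geq 2$, and let $X \subset \R^n$ be a compact real algebraic variety that lies in
no hyperplane. It may be singular, reducible, and of mixed dimension. Its Zariski closure
in $\C\PP^n$ is denoted by $\bar X$, and its convex hull by $P$. The {\em algebraic
boundary} $\partial_a P$ is the Zariski closure of $\partial P$ in $\C\PP^n$.

For an irreducible variety $Z \subsetneq \C\PP^n$, the {\em conormal variety} $CZ$ is the
closure of the set of pairs $(p,H)$ in which the hyperplane $H$ is tangent to $Z$ at the
regular point $p$. It is irreducible of dimension $n-1$, and its image in
$(\C\PP^n)^\vee$ is the dual variety $Z^*$. Biduality \cite[Chapter 1]{GKZ} says that
$CZ = C(Z^*)$, up to exchanging the factors. The dual of a reducible variety is the union
of the duals of its components.

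Only some of the singularities of $X$ matter for $P$. To single them out, we use the
{\em complex link} of $\bar X$ along an irreducible subvariety $Z$ that meets $\C^n$. This is
\begin{equation}\label{link}
 {\rm Lk}(Z) \,\,=\,\, \bar X \,\cap\, N \,\cap\, B_\epsilon(p) \,\cap\,
 \{\ell = \ell(p) - \eta\}, \qquad 0 < \eta \ll \epsilon \ll 1 .
\end{equation}
Here $p$ is a general point of $Z$, the affine subspace $N$ through $p$ is complementary to
$T_pZ$, the ball $B_\epsilon(p)$ is closed, and $\ell$ is a general linear form that
vanishes on $T_pZ$. The homeomorphism type of ${\rm Lk}(Z)$ is independent of these choices.
If $Z$ is the closure of a stratum $S$ in a Whitney stratification, then one may use any
$p\in S$, and any $\ell$ that vanishes on $T_pS$ but on no limit at $p$ of tangent spaces to
another stratum \cite[Part II, Chapter 2]{GM}.

\begin{defn}
An irreducible component $Z$ of one of the varieties
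$\bar X$, ${\rm Sing}(\bar X)$, ${\rm Sing}({\rm Sing}(\bar X)), \ldots$
is {\em relevant} if $Z \cap X$ is Zariski dense in $Z$ and the Euler characteristic of
${\rm Lk}(Z)$ is even. A hyperplane $H$ {\em touches} $\bar X$ at $p$ if $(p,H) \in CZ$ for
some relevant $Z$. The variety $X^{[k]} \subset (\C\PP^n)^\vee$ is the Zariski closure of the
set of hyperplanes that touch $\bar X$ at $k$ linearly independent points.
\end{defn}

The components of $\bar X$ have empty links, so they are relevant. When $\bar X$ is smooth
there are no others, and $X^{[k]}$ is the variety defined in \cite{RS}. We shall see that
$\dim X^{[k]} \leq n-k$ in all cases. Let $X^{[k]}_+$ be the union of those
$(n-k)$-dimensional components of $X^{[k]}$ in which the hyperplanes that expose a
$(k-1)$-dimensional face of $P$ are Zariski dense. Let $\partial_k P$ be the union of the
components $Y$ of $\partial_a P$ with $\dim Y^* = n-k$. For instance, $\partial_n P$ is the
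union of the hyperplanes spanned by facets of $P$. As in \cite{RS}, we write $r(X)$ for the
least $k$ such that the $k$-th secant variety of $\bar X$ has dimension at least $n-1$.

\begin{theorem}\label{thm:main}
For every compact real algebraic variety $X$ that affinely spans $\R^n$,
\begin{equation}\label{formula}
 \partial_a P \,\,=\, \bigcup_{k=r(X)}^n \bigl(X^{[k]}_+\bigr)^*
 \,\,\subseteq\, \bigcup_{k=r(X)}^n \bigl(X^{[k]}\bigr)^* .
\end{equation}
If $Y$ is a component of $\partial_k P$, then $k \geq r(X)$ and $Y^*$ is a component of
$X^{[k]}_+$.
\end{theorem}

The selection of components by the dimension of the exposed faces is due to Sinn
\cite[Section 3]{Sin}; see also \cite{PSW}. The new point is that the candidates are the
components of varieties $X^{[k]}$ built from the relevant singular loci of $X$.
Stratifications have been used before to describe the boundary of the {\em polar} body of
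$P$. In \cite{DLYZ,Sin} the input is $\partial_a P$ itself, and \cite{GSWZ} studies the
optimal value of a linear function on a possibly singular variety.

Our second result tells which terms on the right of (\ref{formula}) typically occur.
Fix $1 \leq c \leq n-1$ and degrees $d_1,\ldots,d_c \geq 4$. Let $\cV$ be the space of tuples
$f = (f_1,\ldots,f_c)$ of complex polynomials with $\deg f_j \leq d_j$. We regard $f_j$ also
as a form of degree $d_j$, and we write $\bar X_f \subset \C\PP^n$ for the zero set of $f$.
If $\bar X_f$ is smooth, then its tangent hyperplanes define $X^{[k]}$, whether or not $f$ is real.

\begin{theorem}\label{thm:general}
Put $r = \lceil n/(n-c+1) \rceil$. There is a dense Zariski open set $U \subset \cV$ of smooth
complete intersections with the following properties.
\begin{itemize}
\item[(a)] For $f \in U$ and $1 \leq k \leq n$, the variety $X^{[k]}$ is nonempty of dimension
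$n-k$. It is irreducible if $k<n$. Its dual is a hypersurface if and only if $k \geq r$.
\item[(b)] Let $f \in U$ be real, with $X = \bar X_f \cap \R^n$ compact and nonempty, and let
$\kappa-1$ be the largest dimension of a proper face of $P$. Then
$$ \partial_a P \,\,=\,\, \partial_n P \,\,\cup
\bigcup_{k=r}^{\min(\kappa,\,n-1)} \bigl(X^{[k]}\bigr)^* . $$
\item[(c)] If some $d_j$ is even, then there is an $f \in U$ as in {\rm (b)}, with rational
coefficients, such that $\kappa = n$ and the Zariski closure of $\partial P$ over $\Q$ is
all of $\,\bigcup_{k=r}^n (X^{[k]})^*$.
\end{itemize}
\end{theorem}

For quartic surfaces in $\C\PP^3$, irreducibility was established by Ciliberto and Dedieu
\cite{CD}. Dimca and Ilardi \cite{DI} showed that $X^{[n]} \neq \emptyset$ for general hypersurfaces.

Every real variety is the zero set of one polynomial, and our third result bounds
$\partial_a P$ in terms of the degree of that polynomial. For a field $K \subseteq \R$, let
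$\deg_K$ of a set be the least degree of a nonzero form with coefficients in $K$ that vanishes on it.
Let $D_k = D_k(n,d)$ be the degree of $(X^{[k]})^*$ for a general hypersurface of degree $d$ in $\C\PP^n$.

\begin{theorem}\label{thm:degree}
Let $d \geq 4$ be even. If $X$ is as in Theorem \ref{thm:main}, and is the real zero set of a
polynomial in $K[x_1,\ldots,x_n]$ of degree at most $d$, then
\begin{equation}\label{bound}
 \deg_K (\partial_1 P \cup \cdots \cup \partial_k P) \,\,\leq\,\, D_1 + \cdots + D_k
 \qquad \hbox{for } k = 1,\ldots,n .
\end{equation}
There is a smooth $X$, defined over $\Q$, for which equality holds whenever $k<n$ or
$K = \Q$. Furthermore,
\begin{equation}\label{estimate}
 \biggl(1 - \frac{k-1}{d-1}\binom{n+1}{k}\biggr) \beta_k \,\leq\, D_k \,\leq\, \beta_k,
 \quad \hbox{where} \quad \beta_k = \frac{1}{k!}\binom{n-1}{k-1} d^k (d-1)^{n(k-1)} .
\end{equation}
\end{theorem}

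Thus the maximal degree of the algebraic boundary over $\Q$ is exactly $D_1+\cdots+D_n$,
which is asymptotic to $d^{n^2}/n!$ as $d \to \infty$. Over $\R$, the maximal total degree of
the nonlinear components is exactly $D_1+\cdots+D_{n-1}$, which is asymptotic to $d^{n^2-n-1}/(n-2)!$.

Section 2 contains examples. The three theorems are proved in Sections 3, 4 and 5, and we
close with an extension and with what remains open.

\section{Some Examples}

\subsection{Isolated Singularities}
The complex link of a curve at a point of multiplicity $\mu$ consists of $\mu$ points. Hence
only the real singular points of even multiplicity are relevant. At an isolated hypersurface
singularity, the link is homotopy equivalent to a bouquet of $\mu'$ spheres, where $\mu'$ is the
Milnor number of a general hyperplane section. Such a real point is relevant precisely when
$\mu'$ is odd. On a surface, the singularities $A_j$ have $\mu'=1$; the two tips of the Zitrus in
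\cite[\S 4.2]{RS} are of this kind. The singularities of types $D$ and $E$ have $\mu'=2$ and can be
ignored. So (\ref{formula}) refines \cite[Theorem 3.2]{RS}, which uses all singular points.

\subsection{A Cuspidal Edge}
Let $X \subset \R^3$ be the surface $z^2+(x^2+y^2-1)^3=0$. It is singular along the unit circle
in the plane $z=0$. The link along the circle consists of two points, so the circle is relevant.
The line $4z = \sqrt{27}\,(1-x)$ passes through the cusp $(1,0)$ of the profile curve and is tangent
to that curve at $x=1/2$. Rotating and reflecting this line, we find
$$ \partial_1 P = \bar X, \qquad
\partial_2 P = \bigl\{ 27(x^2+y^2) = (\sqrt{27} \pm 4z)^2 \bigr\}, \qquad \partial_3 P = \emptyset. $$
Tangencies at regular points do not detect the two cones. Indeed, all points of $\bar X$ at infinity
are singular. If the plane $4z = \sqrt{27}\,(1-x)$ is tangent at a regular point, then $y=0$ there and
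$x \neq 1$ is a multiple root of
$$ 27(1-x)^2-16(1-x^2)^3 \,=\, (1-x)^2(2x-1)^2(4x^2+12x+11). $$
So there is only one such point.

\subsection{Quartics and Quadrics}
For $n=3$ and $d=4$, the classical formulas recalled in \cite[\S 2.3]{RS} give
$(D_1,D_2,D_3) = (4,160,3200)$. By Theorem \ref{thm:degree}, the sum $3364$ bounds the degree of
$\partial_a P$ for every compact quartic, however singular, and it is attained over $\Q$. Over $\R$,
the nonlinear components have total degree at most $164$, and this is attained too.

Theorem \ref{thm:general} needs some hypothesis on the degrees. For the intersection of two general
quadrics in $\R^4$, the variety $(X^{[2]})^*$ contains five quadratic cones, and only two of them lie
in $\partial_a P$ \cite[Section 3]{MRS}.

\section{Proof of the Formula for Singular Varieties}

Let $W \subseteq (\C\PP^n)^\vee$ be irreducible and let $H$ be a regular point of $W$. We write
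$L_H \subset \C\PP^n$ for the annihilator of the projective tangent space to $W$ at $H$. This is a linear
space of dimension $n-1-\dim W$, and $W^*$ is the closure of the union of these spaces. The first lemma
is Abuaf's tangency bound \cite[Theorem 1.0.4]{Abu}, applied to several conormal varieties at once.
We include a proof.

\begin{lemma}\label{lem:span}
If $H$ is a general point of $W$, then all points at which $H$ touches $\bar X$ lie in $L_H$.
In particular, $\dim X^{[k]} \leq n-k$.
\end{lemma}

\begin{proof}
Let $Z$ be relevant, and let $\hat C \subset \C^{n+1} \times \C^{n+1}$ and $\hat W \subseteq \C^{n+1}$
be the cones over $CZ$ and $W$. The form $\theta = \sum x_i\,du_i$ equals $-\sum u_i\,dx_i$ on $\hat C$,
so it vanishes on a dense open subset of $\hat C$. Hence its pullback to a resolution of singularities
is zero. Any irreducible subvariety $\Gamma \subseteq \hat C$ is the image of a subvariety of the
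resolution. By generic smoothness, $\theta$ vanishes on the tangent space to $\Gamma$ at a general point.

Take for $\Gamma$ a component of the preimage of $\hat W$ that dominates $\hat W$. At a general point
$(x,u)$, its tangent space maps onto $T_u\hat W$, so $x$ annihilates $T_u \hat W$. By continuity this
holds at all $(x,u) \in \Gamma$ for which $u$ is regular on $\hat W$. The other components of the preimage
miss the general fiber, and the first claim follows. If $W$ is a component of $X^{[k]}$, then $L_H$
contains $k$ independent points, and this gives the second claim.
\end{proof}

The next lemma is where the singularities enter. Its parity argument is modeled on Sullivan's proof that
links in real varieties have even Euler characteristic \cite{Sul}; see also \cite{MP}.

\begin{lemma}\label{lem:touch}
Let $H$ be a supporting hyperplane of $P$. The face $F = H \cap P$ is affinely spanned by points of
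$X$ at which $H$ touches $\bar X$.
\end{lemma}

\begin{proof}
Fix a Whitney stratification of $\bar X \cap \C^n$ whose strata are irreducible varieties and are
permuted by complex conjugation, for instance the canonical one \cite{Tei}. Consider the finite collection
formed by the closures of the strata and the components of the iterated singular loci of $\bar X$.
For distinct members $Z,Z'$ of the collection, $CZ \cap CZ'$ has dimension at most $n-2$. Call a nonzero real
linear form {\em generic} if none of its level hyperplanes occurs in one of these intersections.
The directions of hyperplanes form a space of dimension $n-1$, so generic forms are dense.

Let a generic form $\ell$ attain its minimum on $X$ at $p$, and put $H' = \{\ell = \ell(p)\}$. We claim that
$H'$ touches $\bar X$ at $p$. Let $S$ be the stratum containing $p$. The last iterated singular locus that
contains $p$ is smooth at $p$; let $Z$ be its component through $p$. Both $S$ and $Z$ are invariant under
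conjugation and smooth at $p$, and their real points near $p$ lie in $X$. Hence $Z \cap X$ is Zariski dense
in $Z$, and $H'$ is tangent at $p$ to both $S$ and $Z$. Since $\ell$ is generic, $Z$ is the closure of $S$,
and $\ell$ vanishes on no limit at $p$ of tangent spaces to another stratum. We may therefore compute
${\rm Lk}(Z)$ in (\ref{link}) from $p$, $\ell$ and a real subspace $N$. The result is a compact semialgebraic
set that is invariant under conjugation. It has no real points, because $\ell \geq \ell(p)$ on $X$.
So conjugation acts freely, and the Euler characteristic is even. Thus $Z$ is relevant, and the claim holds.

Now let $\ell$ be a linear form that is constant on $H$ and is minimized over $P$ exactly on $F$.
Let $p$ be an exposed point of $F$, say the unique minimizer on $F$ of the linear form $\lambda$. It is an
extreme point of $P$, so it lies in $X$. For small $\epsilon>0$, choose a generic form within distance
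$\epsilon^2$ of $\ell+\epsilon\lambda$, and a point $p_\epsilon$ that minimizes it on $X$. Then
$$ 0 \,\leq\, \ell(p_\epsilon)-\ell(p) \,\leq\,
\epsilon\,\bigl(\lambda(p)-\lambda(p_\epsilon)\bigr) + O(\epsilon^2). $$
Every limit point of the $p_\epsilon$ lies in $F$ and satisfies $\lambda \leq \lambda(p)$, so
$p_\epsilon \to p$. Conormal varieties are closed, so the claim implies that $H$ touches $\bar X$ at $p$.
Finally, $F$ is the closed convex hull of its exposed points, by Straszewicz's Theorem \cite[\S 1.4]{Sch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be a component of $\partial_k P$, and let $O_Y$ be the set of points of $Y \cap \partial P$ that
are regular on $\partial_a P$. This set is Zariski dense in $Y$, and it is open in the topological
$(n-1)$-manifold $\partial P$. So $Y$ is a real hypersurface, and, by invariance of domain, $O_Y$ is open
in the real locus of $Y$. In particular, the only supporting hyperplane of $P$ at a point $q \in O_Y$ is
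the tangent hyperplane $H$ to $Y$ at $q$. These hyperplanes are Zariski dense in $W = Y^*$.

Take $q \in O_Y$ outside a proper subvariety of $Y$, so that $H$ is a general point of $W$, and put
$F = H \cap P$. By biduality, the real $(k-1)$-plane $L_H$ passes through $q$ and lies in $Y \cap H$. Its
real points near $q$ lie in $O_Y$, and hence in $F$. On the other hand, $F \subset L_H$ by Lemmas
\ref{lem:span} and \ref{lem:touch}. We have shown:
\begin{equation}\label{face}
\hbox{the supporting hyperplane at a general $q \in O_Y$ exposes a face of dimension $k-1$.}
\end{equation}
Lemma \ref{lem:touch} now gives $H \in X^{[k]}$, so $W \subseteq X^{[k]}$. As $\dim W = n-k$, Lemma
\ref{lem:span} and (\ref{face}) imply that $W$ is a component of $X^{[k]}_+$. The point $q$ lies in the
span of $k$ points of $X$. Hence $Y$ lies in the $k$-th secant variety, and $k \geq r(X)$.

Conversely, let $W$ be a component of $X^{[k]}_+$. A Zariski dense set of $H \in W$ expose a face $F$ of
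dimension $k-1$ and satisfy the conclusion of Lemma \ref{lem:span}. For these $H$, Lemma \ref{lem:touch}
shows that $L_H$ is the Zariski closure of $F$, so $L_H \subseteq \partial_a P$. This inclusion is a closed
condition on the regular points $H$ of $W$. Therefore $W^* \subseteq \partial_a P$.
\end{proof}

The points supplied by Lemma \ref{lem:touch} are real. So, if $X$ is smooth, then $Y^*$ is also a component
of the variety $X^{[k]}$ of \cite{RS}, even when $\bar X$ has non-real singularities. This recovers the
theorems of Ranestad--Sturmfels and Abuaf for smooth varieties.

\section{General Complete Intersections}

Put $m = n-c$. For $1 \leq k \leq n$, let $\cB_k$ be the variety of tuples $b = (H,p_1,\ldots,p_k)$, where the
$p_i$ are independent points of the hyperplane $H$. It is irreducible of dimension $n+k(n-1)$. Define
$$ \cI_k \,=\, \bigl\{ (f,b) \in \cV \times \cB_k \,:\, f(p_i) = 0 \hbox{ and }
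{\rm rank}\ d(f|_H)(p_i) < c \hbox{ for all } i \bigr\}. $$
Let $\cS_k$ be the $\PP^{k-1}$-bundle over $\cI_k$ that consists of the triples $(f,b,q)$ with $q$ in the span
of the $p_i$. The fibers over $f \in \cV$ are denoted by $I_k(f)$ and $S_k(f)$, and
$\sigma : S_k(f) \to \C\PP^n$ is the projection to $q$. For a smooth complete intersection, $X^{[k]}$ is the
closure of the image of $I_k(f)$.

Forms of degree $e \geq 3$ have arbitrary $1$-jets at independent points, as the monomials $x_i^{e-1}x_j$ show.
The condition at $p_i$ defines an irreducible cone of codimension $c+(n-c) = n$ in the space of $1$-jets of $f|_H$,
and this cone is smooth where the rank is $c-1$. Hence $\cI_k$ is irreducible of dimension $\dim \cV+n-k$, and
it is smooth above the smooth complete intersections.

\subsection{Local Equations}
Choose affine coordinates $(x,z) \in \C^{n-1} \times \C$ on a chart that contains the $p_i$, with
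$H = \{z=0\}$. We call $(f,b) \in \cI_k$ {\em ordinary} if, at each $p_i$, the differential $df$ has rank $c$
and the critical point of $z$ on $\bar X_f$ is nondegenerate. This is a Zariski open condition.
Suppose that it holds. For small $u \in \C^{n-1}$, the function $u \cdot x - z$ on $\bar X_f$ then has a unique
critical point $p_i(u)$ near $p_i$. Its critical value $h_i(u)$ is holomorphic in $u$ and in $f$, and
$\nabla h_i(u)$ is the $x$-coordinate of $p_i(u)$. The hyperplane $\{u \cdot x - z = v\}$ is tangent near $p_i$
if and only if $v = h_i(u)$. So, near $b$,
\begin{equation}\label{local}
 I_k(f) \,\cong\, \{\, u \,:\, h_1(u) = \cdots = h_k(u) \,\}.
\end{equation}
The vectors $\nabla h_i(0) = p_i$ are affinely independent, so the map $\cI_k \to \cV$ is a submersion at $(f,b)$.
The Hessian of $h_i$ at $0$ is $Q_i = J_i A_i^{-1} J_i^T$. Here $J_i$ is the inclusion of
$T_i = T_{p_i}\bar X_f$ in $\C^{n-1}$, and $A_i$ is the Hessian of $z$ on $\bar X_f$ at $p_i$.

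Here is a real ordinary point. Let $p_1,\ldots,p_n$ be the unit vectors and the origin in
$\R^{n-1} = \{z=0\}$. For an even integer $e$ with $4 \leq e \leq d_1$, put
\begin{equation}\label{model}
 f_1 \,=\, \Bigl(1+\sum_j x_j^2\Bigr)^{e/2-2}
 \Bigl( \sum_j x_j^2(x_j-1)^2 + \sum_{i<j} x_i^2x_j^2 \Bigr) - z + z^e .
\end{equation}
The leading form of $f_1$ is positive definite. Its real zeros satisfy $z \geq 0$, with equality only at the $p_i$,
and these are nondegenerate minima of $z$. Let $f_2,\ldots,f_c$ be real cubics that vanish at the $p_i$.
By prescribing their differentials, we can arrange that $df(p_i)$ has rank $c$ and that the $T_i$ are any given
real $m$-dimensional subspaces. The first $k$ points then give an ordinary point of $\cI_k$ at which each $Q_i$ is
positive semidefinite, with kernel $T_i^\perp$.

It follows that, for general $f$, the fiber $I_k(f)$ is nonempty and smooth of pure dimension $n-k$. By a
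dimension count, any given dense open subset of $\cI_k$ is dense in $I_k(f)$ for general $f$.

\begin{lemma}\label{lem:generic}
A general point $(f,b)$ of $\cI_k$ is ordinary and has the following properties.
\begin{enumerate}
\item The hyperplane $H$ is tangent to $\bar X_f$ only at $p_1,\ldots,p_k$.
\item If $k \geq r$, then $\sigma$ is an immersion at some point $(b,q)$.
\item If $k<n$, then the hyperplanes in the germ of $I_k(f)$ at $b$ have no common point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We stay in $\cI_k$ if we add to each $f_j$ a form that is singular at all the $p_i$. These forms have no
other common zero, since they include the multiples of the squares of all quadrics through the $p_i$.
By Sard's Theorem, a general such addition makes $0$ a regular value of $f$ on
$H \setminus \{p_1,\ldots,p_k\}$. So the constructible set where (1) holds is dense.

(2) The condition is open among ordinary points, so one example suffices. We use (\ref{model}).
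Since $km+k-1 \geq n-1$, we can choose the $T_i$ so that, together with the vectors $p_i-p_j$ for $i,j \leq k$,
they span $\R^{n-1}$. In terms of (\ref{local}), the $x$-coordinate of $\sigma$ is $\sum a_i \nabla h_i(u)$,
where $\sum a_i = 1$. Take $u=0$ and all $a_i>0$. The differential there is real. A real vector
$(\dot a,\dot u)$ in its kernel satisfies
$$ \sum \dot a_i = 0, \qquad \dot u \cdot (p_i-p_j) = 0, \qquad
\sum \dot a_i p_i + \sum a_i Q_i \dot u = 0 . $$
Pairing the last equation with $\dot u$ gives $\sum a_i\, \dot u^T Q_i \dot u = 0$. Hence $\dot u$ is
orthogonal to all the $T_i$. So $\dot u = 0$, and then $\dot a = 0$.

(3) Consider the triples $(f,b,q)$, with $(f,b)$ ordinary and $q \in H$, such that the condition of passing
through $q$ cuts out a subset of $I_k(f)$ of local dimension $n-k$ at $b$. They form a closed set, by
semicontinuity of fiber dimension. Since $\C\PP^n$ is complete, the failure of (3) is a closed condition on
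ordinary points. Again one example suffices. We may take $k = n-1$, because forgetting some of the $p_i$
enlarges the germ (\ref{local}).

Write $x = (y,w) \in \C^{n-2} \times \C$ and $u = (u',t)$ accordingly. Let $y^{(1)},\ldots,y^{(n-1)}$ be the
unit vectors and the origin in $\C^{n-2}$. Put $p_i = (y^{(i)},0,0)$, and let $s$ be the affine function
with $s(y^{(i)}) = i$. For $\epsilon \neq 0$, the $c$ equations
$$ y_j(y_j-1) = 0 \quad (1 \leq j<c), \qquad
z \,=\, w^2+s(y)w^3+\epsilon^{-1}\sum_{j=c}^{n-2} y_j^2(y_j-1)^2 $$
have degree at most four, and they define an ordinary point of $\cI_{n-1}$. The point $p_i(u)$ is determined by
$$ t = 2w+3s(y)w^2, \qquad
2y_j(y_j-1)(2y_j-1) = \epsilon\,\bigl(u_j - w^3\, \partial s/\partial y_j\bigr) \quad (c \leq j \leq n-2). $$
The implicit function theorem applies also at $\epsilon=0$, and it gives $y = y^{(i)}+O(\epsilon)$.
Hence $h_i$ extends holomorphically to $\epsilon=0$, where it equals $u' \cdot y^{(i)} + i^{-2}\psi(it)$.
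Here $i$ is the index, and $\psi(t)$ is the critical value of $tw-w^2-w^3$ near $w=0$. We have $\psi(0)=0$ and
$\psi'(t) = (\sqrt{1+3t}-1)/3$, so all Taylor coefficients of $\psi$ of order at least two are nonzero.

The equations $v = h_1 = \cdots = h_{n-1}$ determine $(u',v)$ as a holomorphic function of $(t,\epsilon)$.
The $n+1$ functions $1$, $t$ and $v-u' \cdot y^{(i)}$ are homogeneous coordinates on $(\C\PP^n)^\vee$.
For $\epsilon=0$ they restrict to $1$, $t$ and $i^{-2}\psi(it)$, and these are linearly independent by the
Vandermonde determinant. They stay independent for small $\epsilon \neq 0$. This says that the
hyperplanes have no common point.
\end{proof}

The same local equations describe the faces near a simplex in $\partial P$.

\begin{lemma}\label{lem:corner}
Let $(f,b) \in \cI_\kappa$ be real and ordinary. Suppose that $X = \bar X_f \cap \R^n$ is compact, lies on
one side of $H$, and meets $H$ exactly in $p_1,\ldots,p_\kappa$. For each $k \leq \kappa$ there is then an
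$(n-k)$-dimensional manifold of hyperplanes that expose $(k-1)$-dimensional faces of $P$. If the real zero
sets of all nearby real tuples lie in a fixed ball, then the conclusion holds for them too.
\end{lemma}

\begin{proof}
Say $z \geq 0$ on $X$. By compactness, for small real $u$ the maximizers of $u \cdot x - z$ on $X$ lie near
the $p_i$. So they are exactly the points $p_i(u)$ for which $h_i(u)$ is largest. The map
$u \mapsto (h_i-h_\kappa)_{i<\kappa}$ is a submersion, and its image contains a neighborhood of $0$.
Hence the set where $h_1 = \cdots = h_k > h_i$ for all $i>k$ is a nonempty manifold of dimension $n-k$.
Each of these statements persists under a small perturbation of $f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
We shrink $U$ finitely many times in what follows.

(a) By Lemma \ref{lem:generic}(1), the map $I_k(f) \to X^{[k]}$ is generically $k!$-to-one and contracts no
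component. So $X^{[k]}$ has pure dimension $n-k$. By Lemma \ref{lem:span}, the span of the $p_i$ equals $L_H$
for general $b$. Thus $(X^{[k]})^*$ is the closure of the image of $\sigma$. It is a hypersurface for $k \geq r$,
by Lemma \ref{lem:generic}(2). For $k<r$ it lies in the $k$-th secant variety, whose dimension is at most
$k(m+1)-1 < n-1$. This also shows that $r(X) = r$.

Let $k<n$. We prove irreducibility by the standard device of passing to the fiber square. Let $\cJ$ be the set of
triples $(f,b,b')$ such that $b,b' \in I_k(f)$ and no point $p_i$ of $b$ lies on the hyperplane $H'$ of $b'$.
For such a pair $(b,b')$, the $1$-jets of $f|_H$ at the $p_i$ and those of $f|_{H'}$ at the $p'_i$ can be
prescribed independently. Indeed, we first prescribe the latter, and we then adjust the former by adding to $f_j$
the equation of $H'$ times a form of degree $d_j-1 \geq 3$. So $\cJ$ is a bundle with irreducible fibers over an
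open subset of $\cB_k \times \cB_k$. It is irreducible, and its part above $U$ is connected.

We may assume that $\cI_k$ is a topological fiber bundle over $U$ \cite[Corollaire 5.1]{Ver}. The condition that
$b$ and $b'$ lie in the same connected component of $I_k(f)$ is then open and closed on the part of $\cJ$ above $U$.
By Lemma \ref{lem:generic}(3), the set $\cJ$ meets $A \times A'$ for any two components $A,A'$ of $I_k(f)$, equal or
not. Taking $A=A'$ shows that the condition holds somewhere, and hence everywhere. So the smooth variety $I_k(f)$ is
connected, and $X^{[k]}$ is irreducible.

(b) The variety $X$ is Zariski dense in $\bar X_f$, so it spans $\R^n$. Every hyperplane is tangent to $\bar X_f$
at finitely many points only. Indeed, the map $C\bar X_f \to (\C\PP^n)^\vee$ is defined by the tautological line bundle
of the twisted normal bundle $\bigoplus \mathcal{O}(d_j-1)$, which is ample.

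Let $F$ be a face of dimension $\kappa-1$. It is exposed, being maximal, so $F \cap X$ is finite. We can therefore choose
$q \in F$ that is not a convex combination of fewer than $\kappa$ points of $X$. Such combinations form a compact set,
so a neighborhood of $q$ contains none. By Carath\'eodory's Theorem, every proper face that meets this neighborhood has
dimension $\kappa-1$. The union of the open sets $O_Y$ is dense in $\partial P$, so (\ref{face}) shows that
$\partial_\kappa P \neq \emptyset$. Hence $X^{[\kappa]}_+ \neq \emptyset$.

Some hyperplane $H$ that exposes a $(\kappa-1)$-dimensional face is thus a general point of a component of
$X^{[\kappa]}$. By Lemma \ref{lem:generic}, it has exactly $\kappa$ points of tangency, and they define an ordinary point
of $\cI_\kappa$. They must be the vertices of the face. Lemma \ref{lem:corner} shows that $X^{[k]}_+ \neq \emptyset$ for all
$k \leq \kappa$. By irreducibility, $X^{[k]}_+ = X^{[k]}$ for $k \leq \min(\kappa,n-1)$. For $k>\kappa$ the variety
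$X^{[k]}_+$ is empty. Now apply Theorem \ref{thm:main}.

(c) For $k \geq r$, the closure of the image of $\cS_k$ in $\cV \times \C\PP^n$ is an irreducible hypersurface defined
over $\Q$. Let $\Phi_k(f;x)$ be its equation. We may assume that, for every $f \in U$, the form $\Phi_k(f;\,\cdot\,)$ is the
squarefree equation of $(X^{[k]})^*$.

Say $d_1$ is even, and take the example (\ref{model}) with $e = d_1$. The real zero sets of nearby real tuples lie in a fixed
ball. By Lemma \ref{lem:corner}, those in $U$ have $\kappa = n$. By Hilbert's Irreducibility Theorem
\cite[Chapter 9]{Lan}, the rational $f \in U$ for which $\Phi_n(f;\,\cdot\,)$ is irreducible over $\Q$ are dense in the real
topology. Choose one near the example. The Zariski closure over $\Q$ of any facet of $P$ is then all of $(X^{[n]})^*$, and
(b) supplies the other components. \qed

\section{Proof of the Degree Bound and Further Thoughts}

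We keep the notation of Section 4, now with $c=1$ and $d_1=d$. Thus $r=1$, and $\Phi_k$ has degree $D_k$ in $x$.
The example in Theorem \ref{thm:general}(c) gives the cases of equality in Theorem \ref{thm:degree}, because the
hypersurfaces $(X^{[k]})^*$ for different $k$ share no component. It remains to prove (\ref{bound}) and (\ref{estimate}).

\subsection{Smoothing}
Let $X$ be the real zero set of $f \in K[x_1,\ldots,x_n]$. Since $\R^n \setminus P$ is connected, we may assume that $f>0$
outside $P$. Let $P$ lie in the open ball $\{|x|<\rho\}$. Choose a rational polynomial $g$ of degree $d$, close to
$|x|^d-\rho^d$, such that $f+g \in U$. Then $g<0$ on $P$, and $g>0$ for $|x| \geq 2\rho$. The polynomial $f_t = f+tg$ lies
in $U$ for all but finitely many $t$.

For $t>0$, let $X_t$ be the real zero set of $f_t$, and let $P_t$ be its convex hull. The polynomial $f_t$ is negative on $X$
and positive for $|x| \geq 2\rho$. So $X_t$ is compact, and every ray that starts on $X$ meets it. This gives
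$P \subseteq P_t$. All limit points of $X_t$ for $t \to 0$ lie in $X$. Hence $P_t \to P$ in the Hausdorff metric.

Divide $\Phi_j(f_t;x) \in K[t,x]$ by the largest possible power of $t$, and call the result $\Psi_j(t;x)$. Then $\Psi_j(0;x)$
is a nonzero form of degree $D_j$ with coefficients in $K$. Let $W_j$ be the fiber over $t=0$ of the closure of
$$ \bigl\{ (t,H) \,:\, t \in \C \setminus \{0\},\ f_t \in U, \hbox{ and $H$ is the hyperplane of some } b \in I_j(f_t) \bigr\}. $$
This constructible set has dimension $n-j+1$, so $\dim W_j \leq n-j$.

Let $Y$ be a component of $\partial_1 P \cup \cdots \cup \partial_k P$. Since $\dim Y^* \geq n-k$, the points $q \in O_Y$ whose
supporting hyperplane $H$ lies in no $W_j$ with $j>k$ are Zariski dense in $Y$. Fix such a point. Choose a sequence of positive
$t \to 0$ with $f_t \in U$, and points $q_t \in \partial P_t$, regular on $\partial_a P_t$, that converge to $q$. The supporting
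hyperplanes $H_t$ at $q_t$ converge to $H$, because $H$ is the only supporting hyperplane at $q$. After passing to a subsequence,
we have $q_t \in \partial_j P_t$ for a fixed $j$. By Theorem \ref{thm:main}, $H_t \in X_t^{[j]}$ and $\Psi_j(t;q_t)=0$.
In the limit, $H \in W_j$ and $\Psi_j(0;q)=0$. The first of these forces $j \leq k$. Therefore
$\Psi_1(0;x) \cdots \Psi_k(0;x)$ vanishes on $Y$, and (\ref{bound}) is proved.

\subsection{The Upper Estimate}
Let $f \in U$. The variety $S_k(f)$ has pure dimension $n-1$, and it maps generically $k!$-to-one onto the conormal variety of
$X^{[k]}$. By biduality, the latter maps birationally onto the hypersurface $(X^{[k]})^*$. So, for a general line
$M \subset \C\PP^n$,
\begin{equation}\label{count}
 \#\, \sigma^{-1}(M) \,=\, k!\,D_k .
\end{equation}
As this set is finite, its elements $(b,q)$ are determined by $b$.

We work in $(\C\PP^n \times (\C\PP^n)^\vee)^k$, with hyperplane classes $\xi_i$ and $\eta_i$. Let $\Sigma$ be the locus of
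$k$-tuples of points that become linearly dependent modulo $M$. It has codimension $n-k$. Let $\Delta$ be the locus where all
$k$ hyperplanes are equal. The Porteous formula \cite[\S 14.4]{Ful} and the K\"unneth decomposition give
$$ [\Sigma] \,= \sum_{a_1+\cdots+a_k = n-k} \,\prod_i \xi_i^{a_i}, \qquad
[\Delta] \,= \sum_{e_1+\cdots+e_k = n} \,\prod_i \eta_i^{n-e_i}, $$
where all $a_i,e_i \geq 0$. The elements of $\sigma^{-1}(M)$ are the points of $(C\bar X_f)^k \cap (\Sigma \times \Delta)$ at
which the $p_i$ are independent. Independence is an open condition, so these points are isolated in the intersection.
The ambient tangent bundle is globally generated, so their number is at most the intersection number \cite[\S 12.2]{Ful}.
On $C\bar X_f$, the class $\xi^a\eta^{n-1-a}$ has degree $d(d-1)^{n-1-a}$. Only the terms with $e_i = a_i+1$ for all $i$
contribute. There are $\binom{n-1}{k-1}$ of them, and each equals $d^k(d-1)^{n(k-1)}$. Hence $D_k \leq \beta_k$.

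\subsection{The Fermat Hypersurface}
The quadruples $(f,b,q,M)$, where $(f,b,q) \in \cS_k$ and $M$ is a line through $q$, form an irreducible variety of dimension
$\dim \cV+2n-2$. By (\ref{count}), it maps with degree $k!\,D_k$ to the smooth variety of pairs $(f,M)$. The map is open at
each isolated point of a fiber, so no fiber has more than $k!\,D_k$ isolated points. We exhibit many isolated points for
$f = x_0^d+\cdots+x_n^d$ and general $M$.

Consider the $k \times (n+1)$ matrices $\zeta$ whose entries are $(d-1)$-st roots of unity and whose first row and first column
consist of ones. There are $(d-1)^{n(k-1)}$ of them. Call $\zeta$ {\em good} if none of its $k \times k$ minors is zero.
Each minor is a nonzero polynomial of degree at most $k-1$ in the free entries. By the Schwartz--Zippel Lemma, it vanishes for
at most a fraction $(k-1)/(d-1)$ of the matrices. So the fraction of good matrices is at least
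$1-\frac{k-1}{d-1}\binom{n+1}{k}$.

Let $\zeta$ be good, with rows $\zeta_1,\ldots,\zeta_k$. Let $R \cong \PP^{k-1}$ be the span of the rows, and put
$$ E \,=\, \Bigl\{ x \in \C\PP^n \,:\, \sum_j \zeta_{ij}\,x_j^d = 0 \hbox{ for } i = 1,\ldots,k \Bigr\}. $$
A point of $R$ has at most $k-1$ zero coordinates, and a point of $E$ has at least $k+1$ nonzero coordinates. By the Jacobian
criterion, $E$ is smooth of dimension $n-k$ and degree $d^k$, and it meets each coordinate hyperplane properly. Also, the
coordinatewise product $(y,x) \mapsto y * x$ is a morphism $R \times E \to \C\PP^n$ of bidegree $(1,1)$. By Bertini's Theorem,
the preimage of $M$ consists of $\binom{n-1}{k-1}d^k$ distinct points $(y,x)$, and none of these $x$ has a zero coordinate.

Given such a point, put $p_i = \zeta_i * x$ and $q = y * x$. The $p_i$ are independent, and $q$ lies in their span. Since
$\zeta_{ij}^{d-1} = 1$, they lie on the Fermat hypersurface and share the tangent hyperplane
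$(x_0^{d-1}:\cdots:x_n^{d-1})$. We obtain a point of the fiber over $(f,M)$, and it determines $x = p_1$, $\zeta$ and $y$.
At any nearby point of that fiber, the points $p_i'$ have nonzero coordinates and a common tangent hyperplane. Hence
$p_i' = \zeta_i' * p_1'$ for a matrix $\zeta'$ of the kind above, and $\zeta' = \zeta$ by continuity. So the nearby point
comes from the same finite subset of $R \times E$, and our point is isolated. Summing over all good matrices gives the lower
estimate in (\ref{estimate}). This completes the proof of Theorem \ref{thm:degree}. \qed

\subsection{Further Thoughts}
Theorem \ref{thm:main} has a version for any compact semialgebraic set $X$ that spans $\R^n$. Decompose $X$ into finitely many
connected Nash manifolds, and declare the Zariski closures of the pieces of dimension less than $n$ to be relevant.
A supporting hyperplane is tangent to each piece wherever it meets it, so Lemma \ref{lem:touch} is immediate. The rest of
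Section 3 is unchanged.

Two questions are not settled here. First, we have not classified the multidegrees with some $d_j \leq 3$ for which Theorem
\ref{thm:general} remains true. Second, we do not claim that (\ref{bound}) is sharp when $k=n$ and $K=\R$. In that case the
Galois conjugates of the facet hyperplanes are not counted, and one needs the largest number of facets that $P$ can have for given
$n$ and $d$. We do not know this number.

\end{document}
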